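\documentclass[a4paper]{llncs}

\usepackage[inline]{enumitem}
\usepackage{amsmath,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rrule}[3]{{#1}\twoheadrightarrow{#2}\ \mathtt{if}\ {#3}}
\newcommand{\ct}[2]{\left\langle{#1}\,\middle|\,{#2}\right\rangle}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\err}{\mathit{err}}
\newcommand{\init}{\mathit{init}}
\newcommand{\start}{\mathit{start}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\lp}{\mathit{loop}}
\newcommand{\End}{\mathit{End}}
\newcommand{\val}{\mathit{val}}
\newcommand{\var}{\mathit{var}}

\title{Finite Proofs of Reachability in Logically Constrained Term
  Rewriting Systems: A~Classification of Linear Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
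\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We classify all sets of linear inequalities over the natural numbers
  according to whether every safe program with guards built from them
  has a finite circular proof in Presburger arithmetic. There are
  exactly three maximal such sets for iterative programs and two for
  recursive programs. Within them safety is decidable. For every other
  set it is $\Pi^0_1$-complete, so no effective proof system is
  sound and complete.
\end{abstract}

\section{Introduction}

We determine for which linear constraints the safety of a program,
given as a logically constrained term rewriting system (LCTRS), can
always be established by a finite proof and an SMT solver.
Ciob\^ac\u{a} and Lucanu~\cite{CL} gave a complete calculus for
reachability in LCTRSs whose proofs may be infinite, together with a
circularity rule that folds some of these proofs into finite ones.
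They note that a finite proof need not exist. Hence, when a search
fails, the user cannot tell whether the property is false, the
circularities are too weak, or no circularities would do. We show that
the coefficients of the inequalities allowed in the rules decide
whether the last case can occur.

\begin{example}\label{ex:buffer}
  The following rules describe a buffer whose size $m$ at most doubles
  whenever a clock $i$ advances:
  \[\begin{array}{l}
    \rrule{\init(i,m)}{\lp(i',m')}{i'=0\land m'=1},\\
    \rrule{\lp(i,m)}{\lp(i',m')}{i<i'\land m'\le 2m},\\
    \rrule{\lp(i,m)}{\err(i',m')}{i\le 10\land m\ge 1025}.
  \end{array}\]
  For $i\ge1$, the state $\lp(i,m)$ is reachable iff $m\le 2^i$, which
  Presburger arithmetic cannot express. Nevertheless, the invariant
  $\bigwedge_{j\le 10}(i=j\to m\le 2^j)$ gives a finite proof that
  $\err$ is unreachable.
\end{example}

Fix a set $\Gamma$ of linear inequalities over $\N$. Guards are
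negation-free combinations of instances of $\Gamma$, equalities between
variables, constant bounds and congruences. A program is
\emph{iterative} if it uses no stack. Call $\Gamma$ \emph{complete} for
a kind of programs if each safe program of that kind has a finite proof
by Presburger invariants or procedure summaries.

\begin{example}\label{ex:table}
  Our classification gives the following answers. Safety is decidable
  at each ``yes'' and undecidable at each ``no''.
  \begin{center}
    \begin{tabular}{|l|c|c|}
      \hline
      $\Gamma$ & ~complete, iterative~ & ~complete, recursive~\\
      \hline
      $\{x<y,\ x+y\le z\}$ & yes & yes\\
      $\{x+y\le 3z\}$ & yes & yes\\
      $\{x<y,\ x\le 2y\}$ & yes & no\\
      $\{x<y,\ x+y\le 3z\}$~ & no & no\\
      $\{3x\le y,\ x\le 2y\}$ & no & no\\
      \hline
    \end{tabular}
  \end{center}
\end{example}

\paragraph{Contributions}
\begin{enumerate*}
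\item We classify every set of linear inequalities, for iterative and
  for recursive programs (Theorem~\ref{th:main}). Completeness and
  decidability turn out to coincide.
\item One of the three maximal classes extends gap-order constraints
  by all bounds $y\le\lambda x+c$ with rational $\lambda>1$. We prove
  that its runs can be shortened to a length polylogarithmic in the
  values they use (Theorem~\ref{th:short}), and we derive Presburger
  invariants from this.
\item Outside the classes we simulate Turing machines, even though a
  guard may offer only one-sided bounds. The program uses exact
  computation on a bounded range to certify exact computation on a
  larger range, and repeats.
\item For recursive programs we also classify all sets of Presburger
  relations that contain the order (Theorem~\ref{th:rigid}). The
  criterion is algebraic and decidable.
\end{enumerate*}

\paragraph{Related Work}
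Relative completeness in the sense of Cook~\cite{Cook} holds for
all-path reachability logic~\cite{APRL}, with an oracle strong enough
to encode computations. We ask for completeness with a decidable
oracle. Kojima and Nishida study all-path reachability for safety and
liveness~\cite{KN26} and give a sufficient condition for its
decidability when the target is a constant~\cite{KN24}.

The closest positive results concern gap-order constraints $x+c\le y$
with $c\ge0$. They were introduced for Datalog by Revesz~\cite{Rev93}
and combined with congruences in~\cite{TC}. Order and gap-order
constraints were studied for counter systems in~\cite{Cerans,BP,MT} and
for pushdown systems in~\cite{AADP}. Revesz~\cite{Rev98} found further
decidable families of linear inequalities, such as half-addition
constraints. Our class $\cS$ is in this tradition, and our class $\cC$
is elementary. To our knowledge, the third class $\cB$ is new, and so
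is the fact that the list of classes is exhaustive. Limit
Datalog~\cite{Limit} obtains decidability differently, by restricting
the meaning of predicates.

Demri and D'Souza~\cite{DD} prove undecidability for constraint systems
that contain a successor-like relation. In our main cases such a
relation has to be constructed. Michaliszyn~\cite{Mich} represents
counters over words by path lengths from a stored tuple. We also count
with the help of stored tuples, but each of ours serves for a bounded
range only. Classifications are known for other parameters and
problems, for instance for the matrices of affine vector addition
systems~\cite{BR} and for constraint satisfaction over
$(\mathbb{Z},<)$~\cite{BMM}. Our use of endomorphisms comes from the
latter area.

Presburger invariants are complete for vector addition
systems~\cite{Leroux} and for their branching extension~\cite{BLS}. We
borrow from Leroux~\cite{Leroux} the construction of an invariant by
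enlarging two sides until no region is undecided. The shortening of
runs uses Simon's factorization forests~\cite{Simon} and a separation
of scales in the style of Rackoff~\cite{Rackoff}.

\paragraph{Paper Structure}
Section~\ref{sec:systems} defines the systems and
Section~\ref{sec:proofs} their finite proofs.
Section~\ref{sec:main} contains the classification of inequalities.
Section~\ref{sec:general} treats arbitrary Presburger relations, and
Section~\ref{sec:concl} concludes. The Appendix recalls the tools we
use and contains all proofs.

\section{Constraint Languages and Safety Properties}
\label{sec:systems}

We use the LCTRSs of~\cite{CL}, with Presburger arithmetic over $\N$ as
the builtin theory. A constrained term $\ct{t}{\phi}$ denotes the
instances of $t$ under the valuations satisfying $\phi$. A reachability
formula $\ct{t}{\phi}\Rightarrow\ct{t'}{\phi'}$ is \emph{valid} if each
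finite maximal rewrite sequence from an instance of the left side
contains an instance of the right side, with the same values for the
shared variables.

\begin{definition}[Constraint Language]
  A \emph{constraint language} $\Gamma$ is a set of
  Presburger-definable relations on $\N$. A \emph{$\Gamma$-constraint}
  is built by $\land$, $\lor$ and $\exists$ from the atoms
  \[R(x_1,\dots,x_d)\ \ (R\in\Gamma),\quad x=y,\quad x\le c,\quad
    x\ge c,\quad x\equiv r\pmod m,\]
  where $c,r,m$ are constants and variables may repeat. The relations
  so defined are \emph{$\Gamma$-definable}.
\end{definition}

To allow the negation of a relation, one adds its complement to
$\Gamma$.

\begin{definition}[$\Gamma$-System]
  A \emph{$\Gamma$-system} with $k\ge1$ registers has finitely many
  \emph{frame} constructors $f:\N^k\times\mathit{Stack}\to
  \mathit{Stack}$, a constant $\nil:\mathit{Stack}$, finitely many
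  \emph{locations} $p:\N^k\times\mathit{Stack}\to\mathit{Cfg}$, among
  them $\init\neq\err$, and constants $\start,\ok:\mathit{Cfg}$. It has
  finitely many rules of the forms
  \[\begin{array}{ll}
    \rrule{p(\bar x,s)}{q(\bar y,s)}{\phi(\bar x,\bar y)}
      &\quad\text{(step)},\\
    \rrule{p(\bar x,s)}{q(\bar y,f(\bar z,s))}
      {\phi(\bar x,\bar y,\bar z)}&\quad\text{(call)},\\
    \rrule{p(\bar x,f(\bar z,s))}{q(\bar y,s)}
      {\phi(\bar x,\bar y,\bar z)}&\quad\text{(return)},
  \end{array}\]
  where $p\ne\err$ and $\phi$ is a $\Gamma$-constraint. It also has
  the rule $\start\twoheadrightarrow\init(\bar0,\nil)$ and the halting
  rules $\err(\bar x,f(\bar z,s))\twoheadrightarrow\ok$ and
  $p(\bar x,s)\twoheadrightarrow\ok$ for $p\ne\err$. The system is
  \emph{iterative} if it has no call or return rules. We then omit the
  stack.
\end{definition}

The irreducible configurations are $\ok$ and the terms
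$\err(\bar a,\nil)$. The system is \emph{safe} if its \emph{safety
  formula} $\ct{\start}{\top}\Rightarrow\ct{\ok}{\top}$ is valid, that
is, if no $\err(\bar a,\nil)$ is reachable from $\start$. Safety is in
$\Pi^0_1$, since a violation is a finite run.

\section{Finite Circular Proofs}
\label{sec:proofs}

Figure~\ref{fig:rules} shows the calculus of~\cite{CL} for a system
$\R$ and a finite set $G$ of reachability formulas, the
\emph{circularities}. We make one change. The first premise of
$[\mathsf{circ}]$ keeps the matched variables free, as in reachability
logic~\cite{APRL}, so that a circularity can say that a procedure
preserves the stack. A proof is \emph{guarded} if every
$[\mathsf{circ}]$ node has a $[\mathsf{der}]$ ancestor. A \emph{finite
  circular proof} of a formula is a set $G$ containing it, with a
finite guarded proof of each member of $G$.

\begin{figure}[t]
\small
\begin{align*}
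&[\mathsf{axiom}]~\dfrac{}{\ct{t}{\phi}\Rightarrow\varphi}
  \quad\phi\text{ unsatisfiable}\\[1ex]
&[\mathsf{subs}]~\dfrac{\ct{t}{\phi\land\neg\exists\bar x.(t=t'\land\phi')}
   \Rightarrow\ct{t'}{\phi'}}{\ct{t}{\phi}\Rightarrow\ct{t'}{\phi'}}
  \quad\bar x=\var(t',\phi')\setminus\var(t,\phi)\\[1ex]
&[\mathsf{der}]~\dfrac{\ct{r}{\phi\land t=l\land\psi}\Rightarrow\varphi
   \text{ for each }(\rrule{l}{r}{\psi})\in\R}
   {\ct{t}{\phi}\Rightarrow\varphi}
  \quad\begin{array}{l}\text{all instances of}\\
   \ct{t}{\phi}\text{ are reducible}\end{array}\\[1ex]
&[\mathsf{circ}]~\dfrac{\begin{array}{c}
   \ct{r}{\phi\land t=l\land\psi\land\psi'}\Rightarrow\varphi\\
   \ct{t}{\phi\land\neg\exists\var(l,\psi).(t=l\land\psi)}
   \Rightarrow\varphi\end{array}}{\ct{t}{\phi}\Rightarrow\varphi}
  \quad(\ct{l}{\psi}\Rightarrow\ct{r}{\psi'})\in G
\end{align*}
\caption{The circular calculus. Rules and circularities are renamed
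  apart from the goal.}\label{fig:rules}
\end{figure}

\begin{definition}[Certificate]
  A \emph{certificate} for a $\Gamma$-system is a family of
  Presburger-definable relations $S_{pq}\subseteq\N^{2k}$, indexed by
  pairs of locations, that satisfies the Horn clauses
  \begin{gather}
    S_{pp}(\bar x,\bar x),\tag{H1}\\
    \phi(\bar x,\bar y)\land S_{qr}(\bar y,\bar w)\to
      S_{pr}(\bar x,\bar w),\tag{H2}\\
    \phi(\bar x,\bar y,\bar z)\land S_{qp'}(\bar y,\bar x')\land
      \phi'(\bar x',\bar y',\bar z)\land S_{q'r}(\bar y',\bar w)\to
      S_{pr}(\bar x,\bar w),\tag{H3}\\
    \neg S_{\init,\err}(\bar0,\bar w).\tag{H4}
  \end{gather}
  Here {\rm(H2)} ranges over the steps from $p$ to $q$, and {\rm(H3)}
  over the pairs of a call from $p$ to $q$ and a return from $p'$ to
  $q'$ with the same frame constructor.
\end{definition}

The least solution $S^0$ of (H1)--(H3) relates $\bar a$ to $\bar b$ iff
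$p(\bar a,\nil)$ rewrites to $q(\bar b,\nil)$ in zero or more steps. So
the system is safe iff $S^0$ satisfies (H4). Example~\ref{ex:buffer}
shows that $S^0$ need not be definable.

\begin{restatable}{proposition}{propcert}\label{prop:cert}
  Finite circular proofs are sound. If a system has a certificate, then
  its safety formula has a finite circular proof whose side conditions
  reduce to Presburger sentences.
\end{restatable}

If every safe system in some class has a certificate, then safety is
decidable in that class: one enumerates runs and certificates in
parallel.

\section{Classifying Linear Inequalities}
\label{sec:main}

We write a linear inequality with distinct variables, positive integer
coefficients and $c\in\mathbb{Z}$ as
\begin{equation}\label{eq:ineq}
  \textstyle\sum_j b_jy_j+c\ \le\ \sum_i a_ix_i,
  \qquad\text{and put } A=\sum_i a_i,\ B=\sum_j b_j.
\end{equation}
If one sum is empty, the relation is finite or upward closed, hence
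$\emptyset$-definable. We therefore assume that both sums are nonempty.

\begin{definition}[The Three Classes]
  Inequality~\eqref{eq:ineq} belongs to
  \begin{itemize}
  \item $\cS$ (\emph{stretching}) if for every $j$, either $b_j>A$, or
    $b_j=A$ and $c>-\min_i a_i$;
  \item $\cC$ (\emph{collapsing}) if $a_i>B$ for every $i$;
  \item $\cB$ (\emph{binary}) if it has the form $by+c\le ax$, where
    either $b<a$, or $b=a$ and $c>-a$.
  \end{itemize}
\end{definition}

The first three rows of Example~\ref{ex:table} lie in $\cS$, $\cC$ and
$\cB$ respectively, and each lies in no other class. Our main result is
the following.

\begin{restatable}[Classification]{theorem}{thmain}\label{th:main}
  Let $\Gamma$ be a set of linear inequalities.
  \begin{enumerate}
  \item If $\Gamma$ is contained in $\cS$, in $\cC$ or in $\cB$, then
    every safe iterative $\Gamma$-system has a certificate, hence a
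    finite circular proof, and safety of iterative $\Gamma$-systems is
    decidable. Otherwise it is $\Pi^0_1$-complete.
  \item If $\Gamma$ is contained in $\cS$ or in $\cC$, then every safe
    $\Gamma$-system has a certificate, hence a finite circular proof,
    and safety of $\Gamma$-systems is decidable. Otherwise it is
    $\Pi^0_1$-complete.
  \end{enumerate}
\end{restatable}

In the negative cases the valid safety formulas are not recursively
enumerable. The incompleteness therefore persists under any effective
choice of sound proof rules, assertion language and solver.

\subsection{Stretching and Collapsing}

An inequality of $\cS$ stays true when large values are moved far
apart. We define this in the generality needed for
Section~\ref{sec:general}.

\begin{definition}[Stretchable Relations]
  A \emph{block structure} consists of $K,m\ge1$ and a set $\End$ of
  residues modulo $m$ that contains the residue of $K$. Its
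  \emph{blocks} are the intervals obtained by splitting
  $\{K+1,K+2,\dots\}$ after each number with residue in $\End$. The
  \emph{pattern} of a tuple records its entries up to $K$, the residues
  and the order type of all entries, and which entries share a block. A
  tuple is \emph{$\rho$-sparse} if each entry above $K$ is at least
  $\rho K$ and at least $\rho$ times every entry in an earlier block. A
  relation is \emph{stretchable} if, for some $\rho\ge2$, it contains
  with each tuple all $\rho$-sparse tuples of the same pattern.
\end{definition}

\begin{restatable}{proposition}{propstretch}\label{prop:stretch}
  A safe system whose atoms, or whose guards, are all stretchable for
  one block structure has a certificate.
\end{restatable}

An inequality of $\cC$ stays true when large values are collapsed into
a finite interval. Together these facts settle two classes.

\begin{restatable}{proposition}{propSC}\label{prop:SC}
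  Every safe $\cS$-system and every safe $\cC$-system has a certificate.
\end{restatable}

\subsection{Short Runs for Binary Inequalities}

Neither transformation works for $\cB$: stretching violates $x\le2y$,
and collapsing violates $x<y$. We can, however, pack the values above
some $M$ into $(M,(1+\varepsilon)M]$, provided that the run has few
enough values. The next theorem supplies such runs. The \emph{height}
of a run is the largest number it uses, including the witnesses for
quantifiers in guards.

\begin{restatable}[Short Runs]{theorem}{thshort}\label{th:short}
  For every iterative $\cB$-system without congruence atoms there is
  $d$ such that, for all $L\ge4$, every run of height at most $L$ can be
  replaced by a run with the same first and last configurations, of
  height at most $L$ and length at most $(\log_2L)^d$.
\end{restatable}

\begin{restatable}{proposition}{propB}\label{prop:B}
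  Every safe iterative $\cB$-system has a certificate.
\end{restatable}

\subsection{Exact Computation from One-Sided Bounds}

For rational $\lambda>1$ and $c$, we call $v\le\lfloor\lambda u+
c\rfloor$ a \emph{cap} and $v\ge\lceil\lambda u+c\rceil$ a \emph{jump}.
A loop that climbs by a cap to a stored number needs a minimum number
of iterations. A loop that climbs by a jump, or by $<$, and stays below
another stored number admits a maximum number. Suitable stored numbers
thus force exactly $n$ iterations. From such a loop we build a bounded
memory, with which the program constructs the numbers for $n+1$.

\begin{restatable}{proposition}{propjump}\label{prop:jump}
  If a cap and a jump are $\Gamma$-definable, then safety of iterative
  $\Gamma$-systems is $\Pi^0_1$-hard.
\end{restatable}

\begin{restatable}{proposition}{propternary}\label{prop:ternary}
  The same holds if a cap, the order $<$, and an
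  inequality~\eqref{eq:ineq} with at least three variables are
  $\Gamma$-definable.
\end{restatable}

With a stack, a cap and the order already suffice.

\begin{example}
  Let $\Gamma=\{x<y,\ x\le2y\}$ and $n\ge1$. A number $y>n$ equals $n+1$
  iff some chain of $n-1$ strict increases starts at $y$ and ends at a
  number $z\le2n$. Counting these increases requires only the
  successors of numbers below $n$, which can be computed recursively.
\end{example}

\begin{definition}[Crossing]
  A relation $P\subseteq\N^{j+1}$ \emph{crosses} $n$ if, for some
  $\bar a\in[0,n]^j$, the fibre $\{z\mid P(\bar a,z)\}$ is finite and
  has an element above $n$.
\end{definition}

\begin{restatable}{proposition}{propcross}\label{prop:cross}
  Suppose that $<$ is $\Gamma$-definable and that finitely many
  $\Gamma$-definable relations together cross all large $n$. Then a
  recursive procedure with $\Gamma$-constraints computes the successor
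  function, and safety of $\Gamma$-systems is $\Pi^0_1$-hard.
\end{restatable}

\section{Arbitrary Presburger Constraints}
\label{sec:general}

For recursive programs with order, crossing is the only source of
undecidability, even if the relations involve disjunctions, equations
or quantifiers.

\begin{definition}[Rigidity]
  A constraint language $\Gamma$ is \emph{rigid} if there are finitely
  many $\Gamma$-definable relations such that the identity is the only
  map $\N\to\N$ that sends each of them into itself.
\end{definition}

\begin{restatable}{theorem}{thrigid}\label{th:rigid}
  Let $\Gamma$ be a constraint language containing $<$. If $\Gamma$ is
  not rigid, then every safe $\Gamma$-system has a certificate and
  safety is decidable. If $\Gamma$ is rigid, then safety is
  $\Pi^0_1$-complete. Rigidity of a finite such $\Gamma$ is decidable.
\end{restatable}

\begin{example}
  The order together with ``$x$ is even and $y=x+1$'' is not rigid. The
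  order together with $x<y<z\land(y>2x\lor z=y+1)$ is rigid, because the
  fibre over $(n-1,n)$ is $\{n+1\}$ for $n\ge2$.
\end{example}

\section{Conclusion and Future Work}
\label{sec:concl}

For guards built from a set of linear inequalities over $\N$, finite
circular proofs with a Presburger solver are complete for safety
whenever any effective method is. The sets for which this happens can
be recognized from their coefficients. For them, a fair search for
circularities and counterexamples always terminates.

Several questions remain. We have not determined the complexity of
safety for iterative $\cB$-systems, and the exponent in
Theorem~\ref{th:short} depends on the system. We have no counterpart of
Theorem~\ref{th:rigid} for iterative systems. Finally, an integer can
be represented by a sign and a natural number, but an inequality over
$\mathbb{Z}$ then splits into several inequalities tied to particular
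signs. Classifying sets of inequalities over $\mathbb{Z}$, or over
$\mathbb{Q}$, needs further work.

\clearpage
\appendix

\section{Preliminaries}

\subsection{Presburger Arithmetic}

A relation is \emph{$m$-simple} if it is a Boolean combination of
linear inequalities and atoms $x\equiv r\pmod m$. By quantifier
elimination, every Presburger relation is effectively $m$-simple for
some $m$. Definable subsets of $\N$ are ultimately periodic. A
definable function $\N\to\N^d$ has the form
$n_0+mt\mapsto\bar\beta+t\bar\alpha$, with $\bar\alpha,\bar\beta\in
\N^d$, on each of finitely many progressions that cover all large
numbers.

\subsection{Combinatorics and Machines}

Simon's theorem~\cite{Simon} states the following. For a morphism from
the nonempty words over an alphabet to a finite semigroup, every word
has a factorization tree of depth bounded in terms of the semigroup, in
which the leaves are letters and each inner node either has two
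children or has children that all map to the same idempotent.

By the Erd\H{o}s--Szekeres theorem, a sequence of $\ell$ integers whose
strictly decreasing subsequences have at most $h$ terms has a
nondecreasing subsequence with at least $\ell/h$ terms.

Non-halting of two-counter machines is $\Pi^0_1$-hard~\cite{Minsky}, so
safety is $\Pi^0_1$-hard as soon as the successor is available.
Machines with finitely many counters bounded by $n$ simulate Turing
machines with $O(\log n)$ work space~\cite{FMR}.

\section{Proofs of Helper Results}

\subsection{Runs of Binary Systems}

In this subsection we fix an iterative $\cB$-system without congruence
atoms and consider only its step rules. Constants hidden by $O(\cdot)$
depend only on the system.

Put the guards in disjunctive normal form, with the quantified
variables as local variables. Each disjunct, with its two locations, is
a \emph{letter}. A letter is a conjunction of constant lower and upper
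bounds and of constraints $v\ge\lceil\mu u+c\rceil$. We view the latter
as an edge from $u$ to $v$. It is either a \emph{unit} edge, with
$\mu=1$ and $c\in\N$, or a \emph{contracting} edge, with $0<\mu<1$. An
equality is a pair of unit edges.

A word of letters with matching locations thus determines a graph. It
has $k$ nodes for each configuration and one node for each occurrence
of a local variable. Every node has a lower bound, which is $0$ by
default. The runs along the word are the \emph{solutions} of the graph.

A directed path $\pi$ may be empty and may repeat nodes. Let
$f_\pi:\mathbb{Z}\to\mathbb{Z}$ be the composition of its edge
functions. It is nondecreasing. The \emph{slope} $\mu_\pi$ is the
product of the coefficients $\mu$ along $\pi$.

\begin{lemma}\label{lem:paths}
  Let $a$ be a solution of a word of length $\ell\ge1$.
  \begin{enumerate}
  \item $|f_\pi(x)-\mu_\pi x|=O(\ell)$, uniformly in $\pi$ and $x$.
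  \item Give each node its lower bound as a \emph{seed}, and give some
    nodes further seeds not exceeding their $a$-values. Let $b(v)$ be
    the maximum of $f_\pi(x)$ over the paths $\pi$ ending at $v$ and the
    seeds $x$ of their first nodes. Then $b$ is a solution and $b\le a$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1. A cycle of unit edges adds $0$, because there is a solution. So a
  maximal sequence of unit edges adds $O(\ell)$. A contracting edge adds
  an error $O(1)$ and multiplies the previous error by a factor bounded
  away from $1$. The errors sum geometrically.

  2. Induction along paths gives $b\le a$, so the upper bounds hold. The
  lower bounds and the edges hold by construction.\qed
\end{proof}

The \emph{profile} of a word records its first and last locations and,
for each ordered pair among the $2k$ nodes of its first and last
configurations, whether a path of unit edges leads from one to the
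other. With a zero for mismatched words, taking profiles is a morphism
to a finite semigroup.

\begin{lemma}[Cutting]\label{lem:cut}
  There is $d_1$ with the following property. Let $w=w_1\cdots w_N$,
  where all $w_i$ have length at most $T$ and the same idempotent
  profile. Let $a$ be a solution of height at most $L$, where $L\ge4$,
  and let $P=T+\log_2L$. If $N\ge P^{d_1}$, then for some $0<s<t<N$ the
  word $w_1\cdots w_sw_{t+1}\cdots w_N$ has a solution of height at most
  $L$ with the same first and last configurations as $a$.
\end{lemma}
\begin{proof}
  For $0<i<N$, \emph{border} $i$ consists of the nodes $(i,u)$ between
  $w_i$ and $w_{i+1}$, one for each register $u$. Their values are
  $a_i(u)$. We shall glue two borders, giving them the values
  $\min(a_s,a_t)$.

  \smallskip\noindent\emph{Step 1: windows and types.}
  A path of slope at least $1/L$ has at most $R=O(\log L)$ contracting
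  edges, so there are $P^{O(1)}$ such slopes. The \emph{rounded slope}
  of a path is its slope if that is at least $1/L$, and $0$ otherwise.
  Let $W=k(R+1)$. A \emph{candidate} is a multiple $i$ of $W$ with
  $W<i<N-W$. Its left \emph{window} is $w_{i-W+1}\cdots w_i$, with
  \emph{far border} $i-W$. Its right window is $w_{i+1}\cdots w_{i+W}$,
  with far border $i+W$.

  By Lemma~\ref{lem:paths} there is an integer $H=P^{O(1)}$ such that,
  for each path inside a window,
  \begin{equation}\label{eq:H}
    |f_\pi(x)-\mu_\pi x|\le H\quad\text{for all }x.
  \end{equation}
  We take $H$ so large that~\eqref{eq:H} also holds with the rounded
  slope for $0\le x\le L$, and that $f_\pi(x)\le H$ when $x$ is a lower
  bound.

  Call a register $z$ \emph{rising} if the graph of $w$ has a unit path
  from $(i,z)$ to $(j,z)$ for some $0<i<j<N$. This depends only on the
  profiles of the three parts into which $i$ and $j$ divide $w$, and all
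  three are the given idempotent. So it then holds for all such $i<j$,
  and $a_i(z)$ is nondecreasing in $i$ for every solution.
  \emph{Falling} registers are defined symmetrically.

  For a candidate $i$ and its left window we define the following data,
  using paths inside the window only.
  \begin{itemize}
  \item If there is a path from $(i,u)$ to $(i,v)$, then
    $F^{uv}_i(x)$ is the maximum of $f_\pi(x)$ over these paths, and
    $\mu^{uv}$ is their largest rounded slope.
  \item For rising $z$, the number $\nu^{zv}$ is the largest rounded
    slope of a path from a node $(j,z)$ to $(i,v)$, or $0$ if there is
    none.
  \item $\beta_i(v)$ is the maximum of $f_\pi(x)$ over paths ending at
    $(i,v)$. Here $x$ is the lower bound of the first node, or its
    $a$-value if that node is on the far border or is some $(j,z)$ with
    $z$ rising.
  \end{itemize}
  The right window has the same data, with falling registers. In both,
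  \begin{equation}\label{eq:below}
    F^{uv}_i(a_i(u))\le a_i(v)\quad\text{and}\quad
    0\le\beta_i(v)\le a_i(v).
  \end{equation}
  The \emph{type} of $i$ lists, for both windows, which $F^{uv}_i$ are
  defined and all numbers $\mu^{uv}$ and $\nu^{zv}$. It does not depend
  on $a$, and there are $P^{O(1)}$ types.

  \smallskip\noindent\emph{Step 2: $\beta$ is almost monotone.}
  Let $s<t$ be candidates of the same type. We claim that, for any
  solution of height at most $L$,
  \begin{equation}\label{eq:mono}
    \beta_s(v)\le\beta_t(v)+2H\ \text{ on the left},\qquad
    \beta_t(v)\le\beta_s(v)+2H\ \text{ on the right}.
  \end{equation}
  By symmetry we treat the left. Take a path attaining $\beta_s(v)$. If
  it starts from a lower bound or has rounded slope $0$, then
  $\beta_s(v)\le H$. Suppose next that it starts on the far border and
  has at most $R$ contracting edges. Its first visits to the borders
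  $s-W,\dots,s$ divide it into $W=k(R+1)$ pieces. Some $k$ consecutive
  pieces have only unit edges. Two of their $k+1$ endpoints belong to
  the same register $z$, which is therefore rising. The value that the
  path carries there is at most the $a$-value.

  Hence we may assume that the path starts at a node $(j,z)$ with $z$
  rising, $j\le s$ and $\nu^{zv}>0$. In the left window of $t$, take a
  path of slope $\nu^{zv}$ from some $(j',z)$ to $(t,v)$. Since
  $j'\ge t-W\ge s\ge j$, we obtain
  \[\beta_s(v)\le\nu^{zv}a_j(z)+H\le\nu^{zv}a_{j'}(z)+H
    \le\beta_t(v)+2H.\]

  \smallskip\noindent\emph{Step 3: choosing a scale.}
  Fix a type shared by at least $N/P^{O(1)}$ candidates. Put $K_0=2$ and
  $K_{j+1}=(PK_j)^{d_2}$. The constant $d_2$ is chosen in Step~5, and
  the exponents written $O(1)$ do not depend on it. The type has at most
  $2k^2$ numbers $\mu^{uv}$. So for some $j\le2k^2$, with $K=K_j$ and
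  $n=K_{j+1}$, each of them is either \emph{steep}, $\mu^{uv}\ge1/K$, or
  \emph{flat}, $\mu^{uv}<1/n$. We choose $d_1$ large enough that
  $N\ge n$. Some interval of at most $n$ consecutive borders then
  contains at least $n/P^{O(1)}$ candidates of our type. We keep only
  these.

  Apply Lemma~\ref{lem:paths}(2) to the subword spanned by this
  interval, with the values on its two end borders as seeds. These
  values do not change, so we get a solution of $w$, which we call $a$
  from now on. By Lemma~\ref{lem:paths}(1), each value in the interval
  is within $O(nT)$ of a rounded slope times an end value. These
  products form a set $X$ with $P^{O(1)}$ elements.

  \smallskip\noindent\emph{Step 4: signatures.}
  We give each remaining candidate $i$ a \emph{signature}, with one
  component for each defined $F_i=F^{uv}_i$ in each window. Write
  $\mu=\mu^{uv}$.

  If $\mu$ is flat, the component is $F_i(a_i(u))$. This integer is
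  within $O(H+T)$ of $\mu X$, so it has $P^{O(1)}$ possible values.

  Let $\mu$ be steep. A path of slope at least $1/(2K)$ has at most
  $r=O(\log K)$ contracting edges. Let $D\ge2$ be a common denominator
  of the edge coefficients and $\Pi=D^r=K^{O(1)}$, with $r$ so large
  that $\Pi\ge2K$. Such a path satisfies
  $f_\pi(x+\Pi)=f_\pi(x)+\mu_\pi\Pi$, and $\mu_\pi\Pi$ is an integer.
  Every slope below $\mu$ is therefore at most $\mu-1/\Pi$: it is either
  a multiple of $1/\Pi$ or below $1/(2K)$. By~\eqref{eq:H}, for
  $x>2H\Pi$ the maximum $F_i(x)$ is attained by a path of slope $\mu$.
  Thus
  \[F_i(x+\Pi)=F_i(x)+\mu\Pi\qquad(x>2H\Pi).\]
  The component is now the triple
  \[\min(a_i(u),2H\Pi+1),\qquad a_i(u)\bmod\Pi,\qquad
    F_i(a_i(u))-\lfloor\mu a_i(u)\rfloor.\]
  If $s$ and $t$ have the same triple, then $F_s$ and $F_t$ agree both
  at $a_s(u)$ and at $a_t(u)$.

  There are $(PK)^{O(1)}$ signatures. Suppose that $s$ and $t$ have the
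  same one, and let $m=\min(a_s,a_t)$ componentwise. In the flat and in
  the steep case, monotonicity shows that $F_s(m(u))$ and $F_t(m(u))$
  are at most $F_s(a_s(u))$ and at most $F_t(a_t(u))$.
  With~\eqref{eq:below} we get, in both windows,
  \begin{equation}\label{eq:glue}
    F^{uv}_s(m(u))\le m(v)\quad\text{and}\quad F^{uv}_t(m(u))\le m(v).
  \end{equation}

  \smallskip\noindent\emph{Step 5: gluing.}
  Keep the candidates with the most frequent signature.
  By~\eqref{eq:mono} and $2k$ applications of the Erd\H{o}s--Szekeres
  theorem, each losing a factor of at most $2H+1$, we may further assume
  that all left $\beta_i(v)$ are nondecreasing in $i$ and all right
  $\beta_i(v)$ are nonincreasing. At least $n/(PK)^{O(1)}$ candidates
  remain. For large $d_2$ there are two of them, $s<t$.
  By~\eqref{eq:below}, the left $\beta_s$ and the right $\beta_t$ are
  both at most $m=\min(a_s,a_t)$.

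  Apply Lemma~\ref{lem:paths}(2) to the left window of $s$, with seeds
  $a$ on the far border and $m$ on border $s$. The resulting solution is
  at most $a$, so it equals $a$ on the far border. Its value at $(s,v)$
  is at least $m(v)$ and at most the maximum of $\beta_s(v)$ and the
  numbers $F_s^{uv}(m(u))$. By~\eqref{eq:glue} it equals $m(v)$.
  Likewise, the right window of $t$ has a solution at most $a$ that
  equals $m$ on border $t$ and $a$ on the far border. These two
  solutions, with $a$ elsewhere, solve the shortened word.\qed
\end{proof}

A \emph{cell} is given by a location, a threshold $\theta$, values at
most $\theta$ for some registers, and an order type (equalities
allowed) for the other registers, which are called \emph{free}. It
consists of the matching configurations whose free registers exceed
$\theta$. Its \emph{tails} are obtained by raising $\theta$. For
$N>\theta$, its \emph{$N$-th test point} is the member whose distinct
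free values are $N+\lfloor\sqrt N\rfloor$, $N+2\lfloor\sqrt N\rfloor$,
and so on. The next lemma uses Theorem~\ref{th:short}, which is derived
from Lemma~\ref{lem:cut} in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:test}
  Let $U$ be a finite union of cells and $Z$ a cell. If every tail of
  $Z$ has a member reachable from $U$, then the $N$-th test point of $Z$
  is reachable from $U$ for all large $N$. The same holds for
  reachability in the opposite direction.
\end{lemma}
\begin{proof}
  The argument does not depend on the direction, and we may assume that
  $Z$ has a free register. Let $C\ge1$ bound the constants of the unit
  edges. Choose $\varepsilon>0$ with $\mu(1+\varepsilon)<1$ for all
  contracting edges.

  Let $M$ be large. Consider a run and a map $\tau$, defined on $M$ and
  on the values of the run, such that $\tau$ is the identity up to $M$,
  \[\tau(v)\le\min(v,(1+\varepsilon)M),\quad\text{and}\quad
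    \tau(v)-\tau(u)\ge\min(v-u,C)\]
  for consecutive $u<v$ in its domain. Then $\tau$ sends the run to a
  run. The constant bounds hold because $M$ is large and $\tau(v)\le v$.
  The unit edges hold by the last condition. For a contracting edge from
  a value $u$ to a value $v\le M$, we have $\tau(v)=v$ and
  $\tau(u)\le u$. If $v>M$, then
  $\tau(v)>M\ge\mu(1+\varepsilon)M+c$. As $\tau$ is strictly increasing,
  it also preserves membership in $U$ and in $Z$. We say that $\tau$
  \emph{packs} $v>M$ if equality holds in the last condition.

  Let $N$ be large. Among the runs between $U$ and the tail of $Z$ with
  threshold $2N$, choose one of least height $L$. By
  Theorem~\ref{th:short} we may assume that it has $O((\log L)^d)$
  values. If $L>3N$, packing all values above $M=\lceil2L/3\rceil$ gives
  such a run of smaller height. Hence $L\le3N$, and the run has
  $o(\sqrt N)$ values.

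  Now take $M=N$. Send the $i$-th smallest free value of the endpoint in
  $Z$ to $N+i\lfloor\sqrt N\rfloor$, and pack all other values above
  $N$. There is room for this, and all new values are $N+O(\sqrt N)$ or
  less. The condition $\tau(v)\le v$ holds because the old free values
  exceed $2N$. The new endpoint is the $N$-th test point.\qed
\end{proof}

\subsection{Loops of Prescribed Length}

We describe systems as nondeterministic programs. Registers that are
not mentioned are copied. A run that makes a wrong guess can only move
to $\ok$, so only completed runs matter.

Let $v\le g(u)$ be a definable cap. Let $v\ge h(u)$ be definable, and
either a jump or the relation $v\ge u+1$. Choose $c_0\ge1$ with
$g(x),h(x)>x$ for $x\ge c_0$. Fix $r\ge1$ and let $\hat g$ and $\hat h$
be the $r$-fold iterates of $g$ and $h$. The relations $v\le\hat g(u)$
and $v\ge\hat h(u)$ on numbers at least $c_0$ are definable. For
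$j\ge1$ put
\[I_j=(\hat g^{j-1}(c_0),\hat g^j(c_0)],\qquad
  J_j=[\hat h^j(c_0),\hat h^{j+1}(c_0)).\]

\begin{lemma}\label{lem:loop}
  There is a loop that, whenever two registers hold $Z\in I_n$ and
  $Y\in J_n$, can be completed with $n$ iterations and with no other
  number. In its $j$-th iteration it produces a value $t_j\in I_j$, and
  the choice $t_j=\hat g^j(c_0)$ for all $j$ is possible.
\end{lemma}
\begin{proof}
  Start with $t_0=t'_0=c_0$. In iteration $j$ guess
  $c_0\le t_j\le\hat g(t_{j-1})$ and $t'_j\ge\hat h(t'_{j-1})$. To exit
  after $\ell$ iterations, require $t_\ell\ge Z$ and $t'_\ell\le Y$. The
  first test forces $\ell\ge n$ and the second forces $\ell\le n$. The
  extreme guesses pass both. If $t_j\le\hat g^{j-1}(c_0)$, then
  $t_n\le\hat g^{n-1}(c_0)<Z$.\qed
\end{proof}

We call it the \emph{$n$-loop}.

\begin{lemma}\label{lem:boot}
  Suppose that for each $n\ge2$ there is a nonempty set of tuples of a
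  fixed length, the \emph{kits of order $n$}, such that:
  \begin{enumerate}
  \item for each Turing machine one can construct an iterative
    $\Gamma$-program that, given a kit of order $n$, simulates it on a
    tape whose length tends to infinity with $n$;
  \item some iterative $\Gamma$-program, given a kit of order $n$, has a
    completed run, and every completed run produces a kit of order $n+1$.
  \end{enumerate}
  Then safety of iterative $\Gamma$-systems is $\Pi^0_1$-hard.
\end{lemma}
\begin{proof}
  Load a kit of order $2$ from constants and apply the second program
  any number of times. Then simulate the machine, and enter $\err$ if it
  halts on the available tape. This system is safe iff the machine does
  not halt.\qed
\end{proof}

\subsection{Languages That Do Not Cross}

\begin{lemma}\label{lem:sparse}
  From an $m$-simple formula one can compute $\rho$ such that, for every
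  block structure with modulus $m$, the formula has the same truth value
  on all $\rho$-sparse tuples of a given pattern.
\end{lemma}
\begin{proof}
  Blocks have length at most $m$, so the pattern determines the
  differences of entries within a block. Each inequality becomes a sign
  condition on a linear form with one variable per block, bounded
  integer coefficients and constant term $O(K)$. For large $\rho$, its
  sign is that of the coefficient of the highest block with a nonzero
  coefficient. If there is no such block, it is that of the constant
  term.\qed
\end{proof}

\begin{lemma}\label{lem:nocross}
  Let $\Gamma$ contain $<$, and suppose that no finite family of
  $\Gamma$-definable relations crosses all large $n$. Let $\Delta$ be a
  finite set of $m$-simple $\Gamma$-definable relations. Then there is
  $\End$ such that, for infinitely many $K$, all relations of $\Delta$
  are stretchable for $(K,m,\End)$.
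\end{lemma}
\begin{proof}
  Consider first a $\Gamma$-definable relation $P$ of increasing tuples
  $x_1<\dots<x_j<z$, with $x_j$ read as $0$ if $j=0$. We claim:
  \begin{enumerate}[label=(\alph*)]
  \item for some $C$, every finite fibre of $P$ lies below $x_j+C$;
  \item if $P$ is $m$-simple, then so is $\exists z.P$.
  \end{enumerate}
  If (a) failed, the numbers crossed by $P$ would include arbitrarily
  long intervals. They form an ultimately periodic set, so they would
  include all large numbers. For (b), by (a) a fibre is nonempty iff it
  is infinite or contains one of $x_j,\dots,x_j+C$. Infinity is
  expressed by letting $z$ tend to infinity in each residue class, which
  decides all atoms containing $z$.

  Let $\End$ consist of the residues $r$ for which
  $\{(x,x+1)\mid x\equiv r\pmod m\}$ is not $\Gamma$-definable. The
  relation $Q=\{(x,x+1)\mid x\bmod m\notin\End\}$ is $\Gamma$-definable
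  and crosses every $n$ with residue outside $\End$. In particular
  $\End\ne\emptyset$. Call $x<y$ \emph{separated} if some number in
  $[x,y)$ has its residue in $\End$. Being separated is
  $\Gamma$-definable, and so is being unseparated, by a chain of fewer
  than $m$ steps of $Q$. Both are $m$-simple.

  A \emph{shape} of a tuple consists of its order type, its residues,
  and the set of its separated pairs. For $R\in\Delta$ and a shape, let
  $R'$ consist of the increasing lists of distinct entries of the tuples
  of $R$ with that shape. Let $R'_i$ be its projection to the first $i$
  coordinates. These finitely many relations are $\Gamma$-definable,
  and $m$-simple by (b). Infinitely many $K\ge1$ are crossed neither by
  them nor by $Q$. Fix such a $K$. Its residue lies in $\End$.

  Let $(a_1,\dots,a_d)\in R'$ have exactly $j<d$ entries up to $K$, and
  take $\rho$ from Lemma~\ref{lem:sparse}. It suffices to find one
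  $\rho$-sparse tuple of $R'$ that begins with $a_1,\dots,a_j$. We build
  it block by block. We maintain a $\rho$-sparse prefix $\bar b$, of
  length $i$, whose fibre in $R'_{i+1}$ is infinite. Initially
  $\bar b=(a_1,\dots,a_j)$ qualifies, because $K$ is not crossed.

  Let the next block occupy the positions $i+1,\dots,l$. The shape
  determines its entries $\bar e(x)$ from the last one, $x$. There are
  arbitrarily large $x$ with $(\bar b,\bar e(x))\in R'_l$. If $l=d$, a
  large such $x$ finishes the tuple. Otherwise let $P(x,z)$ say that
  $(\bar b,\bar e(x),z)\in R'_{l+1}$. This relation is
  $\Gamma$-definable and $m$-simple. If arbitrarily large $x$ have an
  infinite fibre, we continue with one of them.

  Suppose instead that all large $x$ have a finite fibre. For large $x$
  and fixed $c$, the truth of $P(x,x+c)$ depends only on $x\bmod m$. So
  by (a) there is $c\ge1$ such that the fibre has maximum $x+c$ for all
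  large $x$ of the prescribed residue. For these $x$, the constraint
  $x<z_1<\dots<z_c\land P(x,z_c)$ holds iff $z_1,\dots,z_c$ are
  $x+1,\dots,x+c$. Adding finitely many pairs by constants, we find
  that no number in $[x,x+c)$ has its residue in $\End$. But the shape
  requires $x$ and $x+c$ to be separated, a contradiction.\qed
\end{proof}

\section{Proofs of Results from the Paper}
\label{app:main}

\propcert*
\begin{proof}
  \emph{Soundness.} Call a formula $n$-valid if it holds for the maximal
  rewrite sequences with fewer than $n$ steps. Every formula is
  $0$-valid. The rules $[\mathsf{axiom}]$ and $[\mathsf{subs}]$ preserve
  $n$-validity. So does $[\mathsf{circ}]$ if $G$ is $n$-valid: when the
  circularity matches, the sequence meets its right side, and the first
  premise applies to the remaining suffix. The rule $[\mathsf{der}]$
  turns $n$-valid premises into an $(n+1)$-valid conclusion. Hence if
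  $G$ is $n$-valid, so are all nodes, and by guardedness the roots are
  $(n+1)$-valid. By induction $G$ is valid.

  \emph{From certificates to proofs.} Let $c$ be a variable of sort
  $\mathit{Cfg}$. Let $T_p(\bar x,s,c)$ be the disjunction of $c=\ok$,
  of
  \[s=\nil\land\exists\bar w.\,(S_{p,\err}(\bar x,\bar w)\land
    c=\err(\bar w,\nil)),\]
  and, for each return from $p'$ to $q'$ with frame $f$ and guard
  $\phi'$, of
  \[\exists\bar w,\bar y,\bar z,s'.\,(S_{pp'}(\bar x,\bar w)\land
    s=f(\bar z,s')\land\phi'(\bar w,\bar y,\bar z)\land
    c=q'(\bar y,s')).\]
  Let $G$ consist of the safety formula and the formulas
  $C_p:\ct{p(\bar x,s)}{\top}\Rightarrow\ct{c}{T_p}$. To \emph{close} a
  goal is to apply $[\mathsf{subs}]$ and then $[\mathsf{axiom}]$.

  For $C_{\err}$, the rule $[\mathsf{subs}]$ removes the case $s=\nil$
  by (H1). We then apply $[\mathsf{der}]$ and close. For $C_p$ with
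  $p\ne\err$ we start with $[\mathsf{der}]$, which the halting rule
  permits. The premises for halting and for returns are closed, using
  (H1). After a step to $q$ we apply $[\mathsf{circ}]$ with $C_q$ and
  close by (H2). After a call to $q$ we also apply $[\mathsf{circ}]$
  with $C_q$. The configuration is then $\ok$ or some $q'(\bar y',s)$
  for which the first three conjuncts of (H3) hold. We apply
  $[\mathsf{circ}]$ with each $C_{q'}$ in turn, always closing the first
  premise by (H3) and continuing with the second. In the last goal the
  configuration is $\ok$, and we close it. All premises not mentioned
  are unsatisfiable.

  The safety formula is proved by $[\mathsf{der}]$, then
  $[\mathsf{circ}]$ with $C_{\init}$, and closing by (H4). In each side
  condition, splitting the disjunctions and unifying the constructor
  terms leaves Presburger sentences.\qed
\end{proof}

\begin{remark}
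  For an iterative system, $I_p=\neg\exists\bar w.S_{p,\err}(\bar x,
  \bar w)$ is an inductive invariant. The circularities
  $\ct{p(\bar x)}{I_p}\Rightarrow\ct{\ok}{\top}$ share no variables
  between their sides, so the unchanged circularity rule of~\cite{CL}
  suffices.
\end{remark}

\propstretch*
\begin{proof}
  Take $\rho$ that works for all the given relations. A
  \emph{$\rho$-stretch} is an increasing map $\N\to\N$ that fixes
  $[0,K]$, translates each block by a multiple of $m$, and makes every
  tuple $\rho$-sparse. Such maps exist for every $\rho$ and preserve
  patterns. A $\rho$-stretch preserves the guards, so it sends runs to
  runs and preserves $S^0$.

  Let $S_{pq}$ consist of all tuples whose pattern occurs in
  $S^0_{pq}$. There are finitely many patterns, so $S_{pq}$ is
  Presburger-definable, and it satisfies (H1) and (H4). For each pattern
  in each $S^0_{pq}$ fix a witness $\bar a$. For sufficiently large
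  $\rho'\ge\rho$, every $\rho'$-sparse tuple of that pattern is the
  image of $\bar a$ under a $\rho$-stretch, since it leaves room for the
  finitely many other blocks below $\max\bar a$. So every
  $\rho'$-sparse tuple of $S_{pq}$ lies in $S^0_{pq}$.

  Consider a valuation satisfying the premise of (H2) or (H3) in $S$.
  Its image under a $\rho'$-stretch satisfies the premise in $S^0$, and
  hence the conclusion in $S^0$. The original conclusion has the same
  pattern, so it holds in $S$.\qed
\end{proof}

\propSC*
\begin{proof}
  Let $m$ be a common multiple of the moduli in the system, and let $K$
  be large compared with $m$ and all coefficients and constants.

  For $\cS$, let all blocks be singletons. Equalities, bounds and
  congruences depend only on the pattern. Take a solution of an
  inequality of $\cS$ with largest entry $M>K$. If no $y_j$ equals $M$,
  then in a sparse tuple of the same pattern some $x_i$ dominates the
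  left side. Suppose that $y_j=M$. Then $b_jM+c\le AM$ excludes
  $b_j>A$. So $b_j=A$, and
  \[\textstyle\sum_{j'\ne j}b_{j'}y_{j'}+\sum_ia_i(M-x_i)\le-c<\min_ia_i.\]
  Thus all $x_i$ equal $M$ and all other $y_{j'}$ are at most $K$, and
  every tuple of this pattern is a solution.
  Proposition~\ref{prop:stretch} applies.

  For $\cC$, let $\tau$ fix $[0,K]$ and send each larger number to the
  number congruent to it in $(K,K+m]$. It preserves equalities, bounds
  and congruences. It also preserves the inequalities of the system. If
  all $x_i\le K$, the right side is unchanged and the left side does not
  increase. Otherwise the new right side exceeds
  $(B+1)K\ge B(K+m)+c$. Hence $\tau$ preserves $S^0$, and the relations
  $\tau^{-1}(S^0_{pq})$ satisfy (H1)--(H4). They are definable because
  $\tau$ is definable and has finite range.\qed
\end{proof}

\thshort*
\begin{proof}
  Take a factorization tree, for the profile morphism, of the word of
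  the run. We show by induction from the leaves that the word at each
  node can be replaced by a word of length $(\log L)^{O(1)}$ with the
  same profile, and with a solution of height at most $L$ that has the
  same endpoints.

  At a leaf there is nothing to do, and at a binary node we concatenate.
  At an idempotent node we first replace the children, so that they have
  length at most $T=(\log L)^{O(1)}$. We then apply Lemma~\ref{lem:cut}
  until fewer than $(T+\log_2L)^{d_1}$ children remain. This preserves
  the profile. The depth of the tree is bounded independently of the
  run, and so is the final exponent.\qed
\end{proof}

\propB*
\begin{proof}
  We first remove congruences. Let $m$ be a common multiple of the
  moduli. Write each variable as $mx+r$ with $0\le r<m$, keep the
  residues of the registers in the location, and distinguish cases for
  the local variables. The edge coefficients $\mu$ do not change. A unit
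  edge with constant $c\ge0$ gets the constant
  $\lceil(c+r-r')/m\rceil\ge0$. So the new guards are again in $\cB$,
  and Presburger invariants transfer back.

  We maintain a finite partition of the configurations into cells. Some
  cells form a set $U$, some form a set $V$, the others are undecided,
  and no run leads from $U$ to $V$. Initially all thresholds are $0$,
  the set $U$ is the initial configuration, and $V$ consists of the
  error configurations.

  Let $Z$ be an undecided cell. Some tail $Z'$ of $Z$ either has no
  member that reaches $V$, or has no member reachable from $U$.
  Otherwise Lemma~\ref{lem:test} would give a test point on a run from
  $U$ to $V$. We add $Z'$ to $U$ in the first case and to $V$ in the
  second. Still no run leads from $U$ to $V$. The rest $Z\setminus Z'$
  splits into finitely many cells with fewer free registers, which stay
  undecided. The multiset of the numbers of free registers of undecided
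  cells decreases, so the process stops.

  Now $U$ and $V$ are complementary, so $U$ is closed under steps. Let
  $S_{p,\err}(\bar x,\bar w)$ say that $p(\bar x)$ corresponds to a
  member of $V$, and let all other $S_{pq}$ be true. This is a
  certificate.\qed
\end{proof}

\propjump*
\begin{proof}
  Let $g$ and $h$ be the cap and the jump, with coefficients $\lambda_g$
  and $\lambda_h$. A kit of order $n$ is a pair in $I_n\times J_n$. The
  number $r$ of iterations in $\hat g$ and $\hat h$ is fixed below. We
  check the conditions of Lemma~\ref{lem:boot}.

  A counter with value $j\in[1,n]$ is a register with a value in $I_j$.
  To access it, the program runs the $n$-loop and selects an iteration
  whose value $t_j$ equals the register. The intervals are disjoint, so
  only the correct $j$ can be selected. The program can then copy
  $t_{j-1}$ or $t_{j+1}$, or test whether the iteration is the first or
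  the last. All accesses succeed if it always chooses
  $t_j=\hat g^j(c_0)$. It can therefore simulate any Turing machine with
  input $n$ and space $O(\log n)$.

  Since $g(x)=\lambda_gx+O(1)$ and the iterates of $c_0$ increase, they
  grow geometrically, and the relative errors are summable. The same
  holds for $h$. Hence
  \[\ln g^i(c_0)=i\ln\lambda_g+O(1),\qquad
    \ln h^i(c_0)=i\ln\lambda_h+O(1),\]
  with constants independent of $r$. Let
  $\xi=\ln\lambda_g/\ln\lambda_h$. If $r$ is large enough, then for
  all $n$
  \begin{align*}
    |i-(n+\tfrac12)r\xi|\le1&\ \text{ implies }\ h^i(c_0)\in I_{n+1},\\
    |i'-(n+\tfrac32)r/\xi|\le1&\ \text{ implies }\ g^{i'}(c_0)\in J_{n+1}.
  \end{align*}
  Such integers $i,i'$ are computable in space $O(\log n)$. For
  instance, one can evaluate
  $\ln(p/q)=\sum_{j=qM+1}^{pM}1/j+O(1/M)$ with $M=O(n)$ and
  $O(\log n)$ bits of precision.

  The program can now guess chains from $c_0$ whose lengths are counted
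  by the simulated machine. With four chains it guesses $Z'$ and $Y'$
  subject exactly to
  \[h^i(c_0)\le Z'\le\hat g^{n+1}(c_0),\qquad
    \hat h^{n+1}(c_0)\le Y'\le g^{i'}(c_0).\]
  These conditions are satisfiable and imply
  $(Z',Y')\in I_{n+1}\times J_{n+1}$.\qed
\end{proof}

\propternary*
\begin{proof}
  Set all but three variables of the inequality to $0$, keeping at least
  one on each side. We obtain a relation
  \[Q(v,u,z):\quad v\bowtie\lambda u+\lambda'z+c,\]
  where $\lambda,\lambda'>0$ and $c$ are rational and $\bowtie$ is $\ge$
  or $\le$. Suppose that $\lambda=1$. If $\bowtie$ is $\ge$, then
  $Q(v,u,u)$ is a jump and Proposition~\ref{prop:jump} applies.
  Otherwise a large constant $z$ gives $v\le u+c'$ with an integer
  $c'\ge1$, and a strictly increasing chain defines the successor. So
  let $\lambda\ne1$. We use the $n$-loop with $r=1$ and $h(u)=u+1$.

  \smallskip\noindent\emph{Codes for words.}
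  For $w\in\{1,2\}^n$ let $\val(w)=\sum_iw_i\lambda^{n-i}$, and let
  $\sigma=\sum_{i<n}\lambda^i$. A nonzero polynomial with coefficients
  in $\{-1,0,1\}$ has no positive rational root other than $1$. So the
  values of distinct words differ by at least $D^{-n}$, where $D$ is the
  denominator of $\lambda$. Fix an integer $C$ such that
  $E=C^n\ge(|c|+1)\sigma$ for all $n$. Put $\alpha=C_1^n$ and
  $\alpha'=\alpha\lambda/\lambda'$, where $C_1$ is a sufficiently large
  multiple of the denominator of $\lambda/\lambda'$.

  Given $w$, consider the two chains
  \[u_0=u'_0=0,\qquad Q(u_i,u_{i-1},w_i\alpha),\qquad
    Q(u'_i,u'_{i-1},(3-w_i)\alpha')\qquad(1\le i\le n).\]
  Let $e$ and $e'$ be their final values when each step takes the
  integer closest to its bound. All these integers are nonnegative,
  because $C_1$ is large. Every solution has $u_n\bowtie e$ and
  $u'_n\bowtie e'$, and
  \[|e-\lambda'\alpha\,\val(w)|\le E,\qquad
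    |e'-\lambda\alpha\,(3\sigma-\val(w))|\le E.\]
  Hence $\lambda e+\lambda'e'+c$ is within $(\lambda+\lambda')E$ of
  $\Theta=3\lambda\lambda'\alpha\sigma+c$, which does not depend on $w$.
  Let $S=\lceil\Theta+(\lambda+\lambda')E\rceil$ if $\bowtie$ is $\ge$,
  and $S=\lfloor\Theta-(\lambda+\lambda')E\rfloor$ otherwise. We add the
  final test $Q(S,u_n,u'_n)$.

  The values $e,e'$ pass this test. Conversely, the test and
  $u'_n\bowtie e'$ bound $u_n$ from the side opposite to
  $u_n\bowtie e$, and give
  $\lambda|u_n-e|\le2(\lambda+\lambda')E+1$. So the set $V_w$ of
  possible values of $u_n$ is nonempty and lies within $O(E)$ of
  $\lambda'\alpha\,\val(w)$. For large $C_1$, the sets $V_w$ are pairwise
  disjoint.

  \smallskip\noindent\emph{Memory.}
  The kit of order $n$ is the single tuple
  $(g^n(c_0),c_0+n,\alpha,2\alpha,\alpha',2\alpha',S)$. A register
  stores $w$ if its value lies in $V_w$. During one $n$-loop the program
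  can guess words $w$ and $w'$ letter by letter, check a finite-state
  relation between them, and run the chains of both. It requires the
  result for $w$ to equal the register, and then stores the result for
  $w'$. By disjointness, $w$ must be the stored word. A fixed number of
  registers, treated in the same loop, gives a tape of $n$ cells over
  any fixed alphabet. So the program can simulate any Turing machine
  with input $n$ and space $O(n)$.

  \smallskip\noindent\emph{The next kit.}
  Each entry $z$ of the kit of order $n+1$ is $2^{O(n)}$ and is
  computable in binary in space $O(n)$. It remains to put exactly $z$
  into a register. The simulated machine computes the first iterate
  $U=g^j(c_0)$ with $U\ge z$. By $j$ applications of the cap the program
  guesses a number $u\le U$. It then guesses a chain
  $0=x_0<x_1<\dots<x_U\le u$, with the machine counting the steps, and
  keeps $x_z$. The only solution is $x_i=i$. Thus
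  Lemma~\ref{lem:boot} applies.\qed
\end{proof}

\propcross*
\begin{proof}
  For each large $n$, choose the first relation $P$ of the family that
  crosses $n$ and the lexicographically least witness $\bar a$. Let
  $M>n$ be the maximum of its fibre. These are definable functions of
  $n$. So all large $n$ are covered by finitely many progressions
  $n=n_0+mt$ on which $P$ is fixed and
  \[\bar a=\bar\beta+t\bar\alpha,\qquad M-n-1=\delta+t\gamma,\]
  with natural coefficients.

  The procedure handles the other $n$ by a table. For $n$ in such a
  progression it does the following.
  \begin{enumerate}
  \item Guess $y>n$ and $z\ge y+\delta$. Set $i:=n_0$ and
    $\bar x:=\bar\beta$.
  \item While $i<n$: add $m$ to $i$ and $\bar\alpha$ to $\bar x$ by
    recursive calls, and replace $z$ by a guessed $z'\ge z+\gamma$.
  \item Require $P(\bar x,z)$ and return $y$.
  \end{enumerate}
  The guesses need only $<$ and $=$, and the caller's registers are
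  saved in a frame. Since $\bar a\in[0,n]^j$, all recursive calls have
  arguments below $n$. By induction they can return, and return only the
  successor. So the loop runs $t$ times and ends with $\bar x=\bar a$
  and $z\ge y+M-n-1$. The last test gives $z\le M$, hence $y=n+1$. The
  least guesses give $z=M$ and pass the test.

  A counter is incremented by a call. It is decremented by guessing its
  predecessor and checking it by a call. So two-counter machines can be
  simulated.\qed
\end{proof}

\thmain*
\begin{proof}
  The positive statements follow from Propositions~\ref{prop:cert},
  \ref{prop:SC} and~\ref{prop:B}. For the negative ones, let
  $\Gamma\not\subseteq\cS$ and $\Gamma\not\subseteq\cC$.

  Suppose that $v\le u+c'$ is definable for some integer $c'\ge1$. Then
  so is the successor, by $|u-v|\le c'$ and $v\equiv u+1\pmod{2c'+1}$,
  and both parts follow. Assume from now on that no such relation is
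  definable.

  Take an inequality of $\Gamma$ outside $\cS$ and an index $j$ that
  violates the definition, and set the other $y_{j'}$ to $0$. If $b_j=A$
  and $c\le-a_i$ for some $i$, then identifying the other $x_{i'}$ with
  $y_j$ gives $y_j\le x_i+\lfloor-c/a_i\rfloor$, which we excluded. So
  $b_j<A$, and identifying all $x_i$ gives a cap. If a jump is
  definable, both parts follow from Proposition~\ref{prop:jump}. Assume
  that no jump is definable either.

  Take an inequality of $\Gamma$ outside $\cC$, with $a_i\le B$. Setting
  the other $x_{i'}$ to $0$ and identifying all $y_j$ gives
  $By+c\le a_ix$. By our assumptions this is $y+c'\le x$ for an integer
  $c'\ge0$. If $c'=0$, then $y<x$ is definable: it says that some $z$
  with $y\le z\le x$ differs from $y$ in parity. If $c'\ge1$, we
  restrict all variables to multiples of $c'$ and divide by $c'$. This
  changes only the constant terms of the inequalities, and it turns
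  $y+c'\le x$ into $y<x$. Systems over the new language are simulated by
  $\Gamma$-systems. So we may assume that $<$ and a cap are definable.

  A cap crosses all large $n$, so part~2 follows from
  Proposition~\ref{prop:cross}. For part~1, the original $\Gamma$ also
  has an inequality outside $\cB$. With two variables it would be a jump
  or a relation $v\le u+c'$ with $c'\ge1$. So it has at least three
  variables, and Proposition~\ref{prop:ternary} applies.\qed
\end{proof}

\thrigid*
\begin{proof}
  Suppose that a finite family of $\Gamma$-definable relations crosses
  all large $n$. By Proposition~\ref{prop:cross}, safety is
  $\Pi^0_1$-complete and a procedure computes the successor. A map that
  preserves its guards sends its runs to runs, so it commutes with the
  successor. If it also preserves $\{0\}$, it is the identity. Hence
  $\Gamma$ is rigid.

  Otherwise, by Lemma~\ref{lem:nocross}, every finite set of
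  $\Gamma$-definable relations is stretchable for some block structure.
  It is then preserved by a $\rho$-stretch, so $\Gamma$ is not rigid.
  Applying the lemma to the guards of a safe system, we obtain a
  certificate from Proposition~\ref{prop:stretch}.

  Finally, let $\Gamma$ be finite and $m$-simple, and take $\rho$ from
  Lemma~\ref{lem:sparse}. The following is a Presburger sentence: for
  some $\End$ and infinitely many $K$, all relations of $\Gamma$ are
  stretchable for $(K,m,\End)$ with this $\rho$. If $\Gamma$ is not
  rigid, the sentence holds by Lemma~\ref{lem:nocross}. Conversely,
  assume that it holds, and take finitely many $\Gamma$-constraints.
  Choose a suitable $K$ above their constant bounds, and a
  $\rho$-stretch that translates blocks by multiples of all their
  moduli. This map preserves the constraints and is not the identity. So
  the sentence holds iff $\Gamma$ is not rigid.\qed
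\end{proof}

\end{document}
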